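\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathfrak{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\Par}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On the duality theorem of Schneider-Stuhler and Nori-Prasad]
{On the duality theorem of Schneider-Stuhler and Nori-Prasad: a proof by traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F70}

\begin{abstract}
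We give a short algebraic proof of the duality between $\Ext^i_G[\pi,\pi']$ and
$\Ext^{d-i}_G[\pi',D(\pi)]$, where $\pi$ is an irreducible and $\pi'$ an arbitrary
smooth representation of a reductive $p$-adic group $G$. The dualizing
representation is recognized as the Aubert-Zelevinsky dual $D(\pi)$ by writing
down one nonzero linear form on $\Ext^d_G[\pi,D(\pi)]$. No compactification is
used, and neither is second adjointness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a
non-archimedean local field $F$, and let $\pi$ be an irreducible smooth complex
representation of $G$, with Aubert-Zelevinsky dual $D(\pi)$. Schneider and Stuhler
\cite{SS} found a duality for the groups $\Ext^i[\pi,\pi']$ in the category of
representations with a fixed central character. Starting from their theorem, Nori
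and Prasad \cite{NP} proved that in the category of all smooth representations,
$\Ext^{d-i}_G[\pi',D(\pi)]$ is the dual of $\Ext^i_G[\pi,\pi']$, for an integer $d$
determined by the cuspidal support of $\pi$.

It is now understood that this theorem has two halves. The first says that the
duality holds with \emph{some} irreducible representation $N(\pi)$ in place of
$D(\pi)$. It rests on Bernstein's study of $\Ext^*_G[\pi,C_c^\infty(G)]$ in
\cite{Be}, and Fr\u{a}\c{t}il\u{a} and Prasad \cite{FP} have given a direct
treatment of it, using second adjointness. The second half, which \cite{FP}
explicitly leaves aside, says that $N(\pi)\cong D(\pi)$. The proofs of it known to
us are geometric. Schneider and Stuhler \cite{SS}, and Bezrukavnikov \cite{Bez},
use sheaves on the compactified Bruhat-Tits building. Bernstein, Bezrukavnikov and
Kazhdan \cite{BBK} use the wonderful compactification of $G$, specialization to its
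normal cones, and second adjointness. Theirs is the simplest proof we know of, and
the one on which the recent paper \cite{CK} relies. These methods give more than
is needed for the theorem of \cite{NP}, for instance an isomorphism of functors on
derived categories.

In this paper we prove the theorem of \cite{NP} in full, with the geometry replaced
by a computation of traces. Here is the idea. As $N(\pi)$ and $D(\pi)$ are both
irreducible, the second half only asks that $\Ext^d_G[\pi,D(\pi)]\neq 0$. Now
$D(\pi)$ is by definition a cokernel, and $\Ext^d_G[\pi,-]$ is right exact. So by
Frobenius reciprocity this group is a quotient of a sum of groups
$\Ext^d_L[r_P\pi,r_P\pi]$, where the $r_P\pi$ are the cuspidal Jacquet modules of
$\pi$. The center of $L$ contains a lattice of rank $d$, so each summand has an
obvious trace with values in the top cohomology of that lattice. The sum of these
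traces descends to the quotient because, in each relation, the terms cancel in pairs
indexed by opposite parabolic subgroups. The cancellation comes from a classical
fact: the composition factors of an induced representation do not depend on the
parabolic used to induce.

Apart from Aubert's theorem that $D(\pi)$ is irreducible, which underlies the very
statement, we assume only the basic facts listed in Section \ref{statement}. No
result of \cite{SS}, \cite{NP}, \cite{BBK} or \cite{FP} is assumed. The first half
of the theorem is proved in Sections \ref{general} and \ref{smooth}; the results
there are known, and the ideas are credited where they occur. The argument of
Sections \ref{trace} and \ref{back} is, to our knowledge, new.

\section{The Aubert-Zelevinsky involution}\label{aubert}

Fix a maximal split torus $A_0$ of $G$ and a minimal parabolic subgroup containing
it, with set of simple roots $\Delta$. Levi subgroups are assumed to contain $A_0$.
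For a Levi subgroup $L$, let $A_L$ be the maximal split torus in its center, and
$\Par(L)$ the set of parabolic subgroups with Levi factor $L$. We write $i_P$ and
$r_P$ for normalized induction and the normalized Jacquet functor. For
$I\subset\Delta$, let $P_I$ be the standard parabolic whose Levi factor $M_I$ has
simple roots $I$, and abbreviate $i_{P_I}$, $r_{P_I}$, $A_{M_I}$ to $i_I$, $r_I$,
$A_I$. Thus $\dim A_I=\dim A_0-|I|$.

Order $\Delta$, and let $e_I$ be the exterior product, in order, of the elements of
$\Delta\setminus I$. If $\alpha\in J$ and $I=J\setminus\{\alpha\}$, define a sign by
$$e_J\wedge\alpha=\epsilon(J,I)\,e_I .$$
Let $\varphi_{J,I}\colon i_Jr_J\pi\to i_Ir_I\pi$ be the map obtained by applying
$i_J$ to the unit of adjunction $r_J\pi\to i_Qr_Q(r_J\pi)$, where $Q=P_I\cap M_J$.

Suppose $\pi$ is irreducible with cuspidal support on $L$, and put
$n=\dim A_0-\dim A_L$. Then $D(\pi)$ is the top cohomology of the
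Deligne-Lusztig-Aubert complex of $\pi$. That is, it is defined by the exact
sequence
\begin{equation}\label{defD}
\bigoplus_{|J|=n+1} i_Jr_J\pi\ \xrightarrow{\ \partial\ }\
\bigoplus_{|I|=n} i_Ir_I\pi\ \longrightarrow\ D(\pi)\ \longrightarrow\ 0,
\end{equation}
where $\partial$ has components $\epsilon(J,I)\varphi_{J,I}$ for $I\subset J$. See
\cite[\S3]{Au}, or the review in \cite[\S\S2.3--2.4]{CK}. We use one property of
it, which Aubert proves by a combinatorial study of Jacquet modules
\cite[Corollaire 3.9]{Au}: \emph{$D(\pi)$ is irreducible}.

\section{The theorem of Nori-Prasad}\label{statement}

Let $\M(G)$ be the category of smooth complex representations of $G$. All groups
$\Ext_G$ are taken in $\M(G)$. We write $V^*$ for the linear dual and $V^\vee$ for
the contragredient. The following is Theorem 2 of \cite{NP}.

\begin{thm}\label{main}
Let $\pi$ be an irreducible smooth representation of $G$, with cuspidal support on
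the Levi subgroup $L$. Let $d(\pi)$ be the largest $i$ such that
$\Ext^i_G[\pi,\pi']\neq0$ for some irreducible $\pi'$.
\begin{enumerate}
\item Up to isomorphism, exactly one irreducible $\pi'$ has
$\Ext^{d(\pi)}_G[\pi,\pi']\neq0$.
\item This $\pi'$ is $D(\pi)$, and $d(\pi)=\dim A_L$.
\item $\Ext^{d(\pi)}_G[\pi,D(\pi)]\cong\C$.
\item For every smooth representation $\pi'$ and $i+j=d(\pi)$, the Yoneda pairing
$$\Ext^i_G[\pi,\pi']\times\Ext^j_G[\pi',D(\pi)]\longrightarrow
\Ext^{d(\pi)}_G[\pi,D(\pi)]\cong\C$$
identifies $\Ext^j_G[\pi',D(\pi)]$ with $\Ext^i_G[\pi,\pi']^*$. If $\pi'$ is
finitely generated, both spaces are finite dimensional. If $\pi'$ is the directed
union of finitely generated subrepresentations $\pi'_\nu$, then
$$\Ext^i_G[\pi,\pi']=\varinjlim\Ext^i_G[\pi,\pi'_\nu],\qquad
\Ext^j_G[\pi',D(\pi)]=\varprojlim\Ext^j_G[\pi'_\nu,D(\pi)],$$
and the pairing for $\pi'$ is the limit of the perfect pairings for the $\pi'_\nu$.
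\end{enumerate}
\end{thm}

To list the facts we need, fix a uniformizer $\varpi$ of $F$, and for a Levi
subgroup $L$ put
$$\Lambda_L=\{\lambda(\varpi):\lambda\in X_*(A_L)\},\qquad R_L=\C[\Lambda_L],\qquad
S_L=R_L^{N_G(L)/L}.$$
The lattice $\Lambda_L$ has rank $\dim A_L$ and is cocompact in the center of $L$.
Let $\M_L(G)$ consist of the representations whose irreducible subquotients all have
cuspidal support on $L$. Thus $\M_L(L)$ consists of the cuspidal representations of
$L$.

\medskip
\noindent\textbf{(A) The Bernstein center} \cite[\S\S2--3]{BD}. The category $\M(G)$
is the product of the $\M_L(G)$, with $L$ taken up to conjugacy, and each of these
is a product of blocks. The center of a block is the finitely generated algebra of
regular functions on its variety of cuspidal supports. Let $X$ be finitely
generated. Then its subrepresentations are finitely generated, and $X^K$ is a finite
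module over the center for each compact open subgroup $K$. If $X$ is cuspidal, $X^K$
is finite over $R_G$. If the center acts on $X$ by a character, $X$ has finite
length.

An element $z\in S_L$ defines an element of the center of $\M_L(G)$, namely the
function sending $(L,\rho)$ to the scalar by which $z$ acts on $\rho$. For
$X\in\M_L(G)$ and $P\in\Par(L)$, the functor $r_P$ carries this action of $z$ on $X$
to the action of $z\in R_L$ on $r_PX$ \cite[Proposition 2.4]{BDK}.

\medskip
\noindent\textbf{(B) Jacquet functors} \cite[\S2]{BZ}. The functors $r_P$ and $i_P$
are exact and preserve finite length, and $r_P$ preserves finite generation. Since
$r_P$ is left adjoint to $i_P$, it preserves projectives, and
$\Ext^k_G[X,i_P\sigma]=\Ext^k_M[r_PX,\sigma]$ for $P\in\Par(M)$. If $X\in\M_L(G)$,
the subquotients of $r_PX$ have cuspidal support on $G$-conjugates of $L$ inside
$M$. For $P\in\Par(L)$ the representation $r_PX$ is cuspidal, and if $X\neq0$ it is
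nonzero for some such $P$. Each irreducible object of $\M_L(G)$ is a quotient of
some $i_P\rho$, with $P\in\Par(L)$ and $\rho$ irreducible cuspidal. Finally,
\emph{the composition factors of $i_P\rho$, with their multiplicities, are
independent of $P\in\Par(L)$} \cite[Theorem 2.9]{BZ}.

\medskip
\noindent\textbf{(C) Cuspidal representations} \cite[\S1]{BD}. A cuspidal
representation of $L$ with a central character is semisimple. Hence so is one on
which $\Lambda_L$ acts by a character.

\medskip
\noindent\textbf{(D) Projectives.} Every projective object of $\M(G)$ is a summand
of a direct sum of the projectives $C_c(G/K)$, with $K$ compact open. As $\Lambda_G$
acts freely on $G/K$, it is therefore a projective $R_G$-module. The representation
$\Hecke=C_c^\infty(G)$, under left translation, is projective. The category $\M(G)$
has finite cohomological dimension \cite[Theorem 29]{Be}; one sees this by tensoring
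a representation with the chain complex of the enlarged building.

\medskip
By (A), a finitely generated $X$ has a resolution by finitely generated projectives.
Hence $\Ext^i_G[X,-]$ commutes with direct limits.

\section{Some generalities on the top Ext group}\label{general}

In this section and the next, $L$ is a fixed Levi subgroup, $d=\dim A_L$, and we
drop the subscript from $\Lambda_L$, $R_L$, $S_L$. The results of this section go
back to Bernstein \cite[Theorem 31]{Be}. The depth argument is the one in
\cite[\S3.1]{BBK}, arranged here so as to avoid second adjointness. The passage from
$\Ext^d_G[\pi,\Hecke]$ to a duality is the Nakayama functor argument of \cite{BK},
used for $p$-adic groups in \cite[\S3.4]{BBK} and \cite{FP}.

A sequence $f_1,\dots,f_d$ will be called \emph{regular} on $Y$ if each $f_k$ is
injective on $Y/(f_1,\dots,f_{k-1})Y$.

\begin{lem}\label{regular}
Let $\pi\in\M_L(G)$ have finite length. There are $f_1,\dots,f_d\in S$ annihilating
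$\pi$ such that $R/(f_1,\dots,f_d)$ is finite dimensional, and the sequence is
regular on all projective $R$-modules and on all projective objects of $\M_L(G)$.
\end{lem}

\begin{proof}
By Noether normalization, $R$ is finite over a polynomial ring
$\C[s_1,\dots,s_d]\subset S$. Being a Cohen-Macaulay domain, $R$ is projective over
this ring. As $\End_G(\pi)$ is finite dimensional, some nonconstant polynomial $f_k$
in the single variable $s_k$ annihilates $\pi$. These $f_k$ generate an ideal of
finite codimension and are regular on $\C[s_1,\dots,s_d]$, hence on every projective
$R$-module.

Let $\Pi\in\M_L(G)$ be projective. For $P\in\Par(L)$, the $R$-module $r_P\Pi$ is
projective by (B) and (D). So the kernel of $f_k$ on $\Pi/(f_1,\dots,f_{k-1})\Pi$ is
killed by every such $r_P$, and it vanishes by (B).
\end{proof}

\begin{prop}\label{vanish}
Let $\pi\in\M_L(G)$ have finite length.
\begin{enumerate}
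\item[(a)] $\Ext^i_G[\pi,\Pi]=0$ if $i<d$ and $\Pi$ is projective.
\item[(b)] $\Ext^i_G[\pi,X]=0$ if $i>d$, for all $X$. In particular,
$\Ext^d_G[\pi,-]$ is right exact.
\item[(c)] $\Ext^i_G[\pi,X]$ is finite dimensional if $X$ is finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We may assume $\Pi\in\M_L(G)$. Put $\Pi_k=\Pi/(f_1,\dots,f_k)\Pi$, with the
$f_k$ of Lemma \ref{regular}. Since $f_k$ annihilates $\Ext^*_G[\pi,-]$, the sequence
$$0\longrightarrow\Pi_{k-1}\xrightarrow{\ f_k\ }\Pi_{k-1}\longrightarrow\Pi_k
\longrightarrow0$$
gives surjections $\Ext^{l-1}_G[\pi,\Pi_k]\to\Ext^l_G[\pi,\Pi_{k-1}]$ for all $l$.
Thus $\Ext^i_G[\pi,\Pi]$ is a quotient of $\Hom_G[\pi,\Pi_i]$. The latter is zero
for $i<d$, because $f_{i+1}$ kills $\pi$ and is injective on $\Pi_i$.

(b) We may assume $\pi$ irreducible. By (D) there is a largest $k$ for which
$\Ext^k_G[\pi,-]\neq0$. This functor is right exact and commutes with direct limits,
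so it is nonzero on a finitely generated $X$ in the block of $\pi$. Let $\m$ be the
annihilator of $\pi$ in the center of that block. Right exactness gives
$\Ext^k_G[\pi,X]=\Ext^k_G[\pi,X/\m X]$, and $X/\m X$ has finite length. So the
functor is nonzero on an irreducible representation, and hence, by right exactness
and (B), on some $i_P\rho$ with $P\in\Par(L)$ and $\rho$ irreducible cuspidal.
Therefore $\Ext^k_L[r_P\pi,\rho]\neq0$.

Let $\Lambda$ act on $\rho$ by $\chi$, and let $Y_\bullet$ be a projective
resolution of $r_P\pi$ in $\M_L(L)$. It is also a projective resolution over $R$.
We have $\Hom_L[Y_\bullet,\rho]=\Hom_L[Y_\bullet\otimes_R\C_\chi,\rho]$, and the
terms of $Y_\bullet\otimes_R\C_\chi$ are semisimple by (C). Hence
$$0\neq\Ext^k_L[r_P\pi,\rho]=\Hom_L\bigl[\Tor^R_k[r_P\pi,\C_\chi],\rho\bigr].$$
Since $R$ has global dimension $d$, we get $k\leq d$.

(c) Resolve $\pi$ by finitely generated projectives. By (A), $\Ext^i_G[\pi,X]$ is
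then a finite module over the center. It is killed by the annihilator of $\pi$,
which has finite codimension.
\end{proof}

\begin{prop}\label{nakayama}
For $\pi\in\M_L(G)$ irreducible, there are an irreducible representation $N(\pi)$
and an isomorphism, natural in $X\in\M(G)$,
$$\Hom_G[X,N(\pi)]\cong\Ext^d_G[\pi,X]^* .$$
\end{prop}

\begin{proof}
For $\Pi$ finitely generated projective, put $\Pi^\dagger=\Hom_G[\Pi,\Hecke]$, with
$G$ acting by right translation on $\Hecke$. Then $\Pi^\dagger$ is finitely
generated projective, and the natural maps $\Pi\to\Pi^{\dagger\dagger}$ and
$(\Pi^\dagger\otimes X)_G\to\Hom_G[\Pi,X]$ are isomorphisms. It suffices to check
these statements for $\Pi=C_c(G/K)$, where they are clear.

Let $\pi\in\M_L(G)$ have finite length, and put $E(\pi)=\Ext^d_G[\pi,\Hecke]$. By
Proposition \ref{vanish}(b), $\pi$ has a resolution $0\to Y_d\to\dots\to Y_0$ by
finitely generated projectives. By Proposition \ref{vanish}(a), the complex
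$0\to Y_0^\dagger\to\dots\to Y_d^\dagger$ is a projective resolution of $E(\pi)$. It
follows that $\Ext^d_G[E(\pi),\Hecke]\cong\pi$, and that
$\Ext^d_G[\pi,X]=(E(\pi)\otimes X)_G$. Dualizing the last equality gives the required
isomorphism, with $N(\pi)=E(\pi)^\vee$.

Suppose $\pi$ is irreducible. Taking $X=N(\pi)$ and using naturality, we see that
the Bernstein center acts on $N(\pi)$ by the same character as on $\pi$. So it acts
on the finitely generated representation $E(\pi)\subset N(\pi)^\vee$ by the same
character as on $\pi^\vee$. Thus $E(\pi)$ has finite length and lies in $\M_L(G)$.

By Proposition \ref{vanish}, $E$ is exact on the objects of finite length in
$\M_L(G)$, and we have just seen that it preserves this category. As
$E(E(\pi))\cong\pi$, it kills no nonzero object, so it cannot decrease length. For
the same reason it cannot increase length. Hence $E(\pi)$ and $N(\pi)$ are
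irreducible when $\pi$ is.
\end{proof}

\section{A trace which does not depend on the parabolic}\label{trace}

For finite dimensional $R$-modules $U$ and $U'$ we have
$\Ext^d_R[U,U']=H^d(\Lambda,\Hom_\C[U,U'])$. So the usual trace $\End_\C(U)\to\C$
induces a map
$$\tr\colon\Ext^d_R[U,U]\longrightarrow H^d(\Lambda,\C)
=\Hom\bigl[\textstyle\bigwedge^d\Lambda,\C\bigr],$$
and
\begin{equation}\label{cyclic}
\tr(u\circ x)=\tr(x\circ u)\qquad\text{for } x\in\Ext^d_R[U,U'],\ u\in\Hom_R[U',U].
\end{equation}
This is the trace of Serre duality on the torus with coordinate ring $R$, but we
need only its definition and \eqref{cyclic}.

Fix a compact open subgroup $K$ of $G$. For $P\in\Par(L)$, the functor
$$V_P(X)=(r_PX)^{K\cap L}$$
from $\M(G)$ to $R$-modules is exact, so it acts on Ext groups. Whenever $V_P(X)$ is
finite dimensional, for instance when $X$ has finite length, we define
$$t_P\colon\Ext^d_G[X,X]\longrightarrow H^d(\Lambda,\C),\qquad t_P(x)=\tr(V_P(x)).$$

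We begin with ordinary traces. Recall that an endomorphism $b$ of a finitely
generated projective $R$-module $V$ has a trace $\tr_R(b)\in R$. One can write
$b=\sum u_kv_k$ with $v_k\colon V\to R$ and $u_k\colon R\to V$, and then
$\tr_R(b)=\sum v_ku_k$.

\begin{lem}\label{character}
Let $\Pi\in\M_L(G)$ be finitely generated projective, and let $b\in\End_G(\Pi)$.
Then $V_P(\Pi)$ is a finitely generated projective $R$-module, and $\tr_R(V_P(b))$
is independent of $P\in\Par(L)$.
\end{lem}

\begin{proof}
The representation $r_P\Pi$ is finitely generated, cuspidal and projective. Its
$R$-module summand $V_P(\Pi)$ is therefore finitely generated by (A) and projective
by (D).

Let $\chi$ be a character of $\Lambda$. By (C), $r_P\Pi\otimes_R\C_\chi$ is
semisimple of finite length. By Frobenius reciprocity it equals
$\bigoplus_\rho\rho\otimes\Hom_G[\Pi,i_P\rho]^*$, where $\rho$ runs over the
irreducible cuspidal representations of $L$ on which $\Lambda$ acts by $\chi$. So
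the value of $\tr_R(V_P(b))$ at $\chi$ is
$$\sum_\rho\dim\rho^{K\cap L}\cdot\operatorname{trace}
\bigl(b\mid\Hom_G[\Pi,i_P\rho]\bigr).$$
As $\Hom_G[\Pi,-]$ is exact, each term depends only on the composition factors of
$i_P\rho$. By (B), these do not depend on $P$.
\end{proof}

\begin{prop}\label{independent}
If $\pi\in\M_L(G)$ has finite length, then the map $t_P$ on $\Ext^d_G[\pi,\pi]$ is
independent of $P\in\Par(L)$.
\end{prop}

\begin{proof}
Take $f_1,\dots,f_d$ as in Lemma \ref{regular}, and denote reduction modulo
$(f_1,\dots,f_d)$ by a bar. Let $Y$ be a projective object of $\M_L(G)$, or a
projective $R$-module. The Koszul complex of $f_1,\dots,f_d$ on $Y$ is a projective
resolution of $\bar Y$, whose last term is $Y$, in degree $d$. So the projection
$Y\to\bar Y$ defines a class $\kappa_Y\in\Ext^d[\bar Y,\bar Y]$. These classes have
three properties.
\begin{enumerate}
\item[(i)] Every element of $\Ext^d[\bar Y,\bar Y]$ is $\bar b\circ\kappa_Y$ for
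some $b\in\End(Y)$, since any map $Y\to\bar Y$ lifts to $Y$.
\item[(ii)] $\bar u\circ\kappa_Y=\kappa_{Y'}\circ\bar u$ for $u\colon Y\to Y'$,
since the Koszul complex is functorial.
\item[(iii)] $V_P(\kappa_Y)=\kappa_{V_P(Y)}$ for $Y\in\M_L(G)$, since $V_P$ is exact
and $S$-linear.
\end{enumerate}
Let $V$ be a finitely generated projective $R$-module. For $v\colon V\to R$ and
$u\colon R\to V$, property (ii) and \eqref{cyclic} give
$\tr(\bar u\bar v\kappa_V)=\tr(\bar u\kappa_R\bar v)=\tr(\bar v\bar u\kappa_R)$. By
linearity,
\begin{equation}\label{residue}
\tr(\bar b\circ\kappa_V)=\tr\bigl(\,\overline{\tr_R(b)}\circ\kappa_R\bigr)
\qquad\text{for all } b\in\End_R(V).
\end{equation}

Now choose a finitely generated projective $\Pi\in\M_L(G)$ mapping onto $\pi$. As
the $f_k$ kill $\pi$, we get a surjection $p\colon\bar\Pi\to\pi$. Let
$x\in\Ext^d_G[\pi,\pi]$. By right exactness of $\Ext^d_G[\pi,-]$, we can write
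$x=p\circ y$ with $y\in\Ext^d_G[\pi,\bar\Pi]$. By (i),
$y\circ p=\bar b\circ\kappa_\Pi$ for some $b\in\End_G(\Pi)$. None of these choices
involves $P$. The space $V_P(\bar\Pi)$ is finite dimensional, and \eqref{cyclic},
(iii) and \eqref{residue} give
$$t_P(x)=t_P(y\circ p)=\tr\bigl(\,\overline{\tr_R(V_P(b))}\circ\kappa_R\bigr).$$
By Lemma \ref{character}, the right side is independent of $P$.
\end{proof}

\section{Back to the duality theorem: irreducible representations}\label{back}

From now on $\pi\in\M_L(G)$ is irreducible, $d=\dim A_L$, and $n=\dim A_0-d$.

\begin{prop}\label{nonzero}
$\Ext^d_G[\pi,D(\pi)]\neq0$.
\end{prop}

\begin{proof}
Apply the right exact functor $\Ext^d_G[\pi,-]$ to \eqref{defD}. By Frobenius
reciprocity, $\Ext^d_G[\pi,D(\pi)]$ is the cokernel of a map
$$\partial\colon\bigoplus_{|J|=n+1}\Ext^d_{M_J}[r_J\pi,r_J\pi]\longrightarrow
\bigoplus_{|I|=n}\Ext^d_{M_I}[r_I\pi,r_I\pi].$$
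Its $(J,I)$ component is $\epsilon(J,I)$ times the map induced by the exact functor
$r_{P_I\cap M_J}$. We construct a nonzero linear form $T$ on the target such that
$T\circ\partial=0$.

\medskip
\textbf{Step 1: Definition of $T$.} Choose $I_0$ with $|I_0|=n$ and
$r_{I_0}\pi\neq0$. Take a special maximal compact subgroup $K_0$ adapted to $A_0$;
it contains representatives of the Weyl group of $A_0$. Let $K$ be an open normal
subgroup of $K_0$, so small that $r_{I_0}\pi$ has nonzero vectors fixed by
$K\cap M_{I_0}$. The traces of Section \ref{trace} for a Levi subgroup $M$ in place
of $G$ will be formed with $K\cap M$.

Let $\mu$ be the exterior product of a basis of the group of $F$-rational characters
of $G$. For $|I|=n$, this basis together with $\Delta\setminus I$ restricts to a
basis of $X^*(A_I)\otimes\Q$. Write $\Lambda_I=\Lambda_{M_I}\cong X_*(A_I)$, and let
$o_I$ be the generator of $\bigwedge^d\Lambda_I$ on which $\mu\wedge e_I$ is
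positive. Put
$$T\bigl((x_I)_I\bigr)=\sum_{|I|=n}
\bigl\langle\tr\bigl(x_I^{K\cap M_I}\bigr),o_I\bigr\rangle ,$$
where $x_I^{K\cap M_I}$ is the image of $x_I$ under the exact functor of
$(K\cap M_I)$-invariants.

\medskip
\textbf{Step 2: $T\neq0$.} Put $M=M_{I_0}$ and $\sigma=r_{I_0}\pi$. Let $M^0$ be the
subgroup generated by the compact subgroups of $M$. Then $M/M^0$ is a lattice of
rank $d$ containing $\Lambda_M$ with finite index. So a nonzero class
$c\in H^d(M/M^0,\C)$ has nonzero restriction to $\Lambda_M$. View $c$ as a $d$-fold
extension of the trivial representation by itself, and tensor it with $\sigma$. As
$K\cap M\subset M^0$, the resulting class $x\in\Ext^d_M[\sigma,\sigma]$ satisfies
$$\tr\bigl(x^{K\cap M}\bigr)=\dim\sigma^{K\cap M}\cdot c|_{\Lambda_M}\neq0 .$$

\medskip
\textbf{Step 3: $T\circ\partial=0$.} Fix $J$ with $|J|=n+1$, and
$x\in\Ext^d_{M_J}[r_J\pi,r_J\pi]$. For $\alpha\in J$, with $I=J\setminus\{\alpha\}$,
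put
$$L_\alpha=M_I,\qquad Q_\alpha=P_I\cap M_J,\qquad o_\alpha=\epsilon(J,I)\,o_I .$$
Thus $o_\alpha$ is the generator on which $\mu\wedge e_J\wedge\alpha$ is positive,
and
\begin{equation}\label{sum}
T(\partial x)=\sum_{\alpha\in J}\langle t_{Q_\alpha}(x),o_\alpha\rangle .
\end{equation}

Let $Q_\alpha^-$ be the parabolic of $M_J$ opposite to $Q_\alpha$. By (B), all
subquotients of $r_J\pi$ have cuspidal support on Levi subgroups whose center has
split rank $d$. Therefore $r_{Q_\alpha}$ and $r_{Q_\alpha^-}$ kill every component
of $r_J\pi$ except the one in $\M_{L_\alpha}(M_J)$. Proposition \ref{independent},
applied to the group $M_J$ and that component, gives
$$t_{Q_\alpha}(x)=t_{Q_\alpha^-}(x).$$

Let $w\in K_0\cap M_J$ represent the longest element of the Weyl group of $M_J$.
Then $w\alpha=-\alpha'$ for a permutation $\alpha\mapsto\alpha'$ of $J$. Conjugation
by $w$ preserves $K$, and takes $L_\alpha$ to $L_{\alpha'}$ and $Q_\alpha^-$ to
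$Q_{\alpha'}$. So the action of $w$ on representations of $M_J$ gives an isomorphism
of functors $V_{Q_\alpha^-}\cong V_{Q_{\alpha'}}$, compatible with
$w\colon\Lambda_{L_\alpha}\to\Lambda_{L_{\alpha'}}$. Hence
$$\langle t_{Q_\alpha^-}(x),o_\alpha\rangle
=\langle t_{Q_{\alpha'}}(x),w\,o_\alpha\rangle .$$
Finally, $w$ fixes $\mu$, and it changes each root in $\Delta\setminus J$ by a
combination of roots in $J$. On $A_{L_{\alpha'}}$ such a combination is a multiple of
$\alpha'$. So $w(\mu\wedge e_J\wedge\alpha)=-\mu\wedge e_J\wedge\alpha'$ on
$A_{L_{\alpha'}}$, which means that $w\,o_\alpha=-o_{\alpha'}$. Altogether,
$$\langle t_{Q_\alpha}(x),o_\alpha\rangle
=-\langle t_{Q_{\alpha'}}(x),o_{\alpha'}\rangle .$$
The sum \eqref{sum} equals its own negative, and so is zero.
\end{proof}

\begin{proof}[Proof of parts (1), (2), (3) of Theorem \ref{main}]
Propositions \ref{nakayama} and \ref{nonzero} give a nonzero map
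$D(\pi)\to N(\pi)$. Both representations are irreducible, so it is an isomorphism.
Thus, naturally in $X\in\M(G)$,
\begin{equation}\label{top}
\Hom_G[X,D(\pi)]\cong\Ext^d_G[\pi,X]^* .
\end{equation}
By Schur's lemma, for irreducible $\pi'$ the space $\Ext^d_G[\pi,\pi']$ has
dimension one if $\pi'\cong D(\pi)$, and is zero otherwise. The higher Ext groups
vanish by Proposition \ref{vanish}(b), so $d(\pi)=d$.
\end{proof}

\begin{remark}
Here is a case in which the cancellation can be seen by hand. Let
$G=\mathrm{SL}_2(F)$, and let $\pi$ be induced from a character $\chi$ in general
position of the diagonal torus. The cuspidal Jacquet module is
$\chi\oplus\chi^{-1}$, and the target of $\partial$ is $\C^2$. Deforming $\chi$ by an
unramified twist deforms $\chi^{-1}$ by the inverse twist. So the image of
$\partial$ is the line spanned by $(1,-1)$, while $T$ is a multiple of the sum of the
two coordinates. Proposition \ref{independent} is what extends this observation to
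every $\pi$, including the constituents of reducible induced representations.
\end{remark}

\section{Arbitrary smooth representations}\label{smooth}

It remains to pass from \eqref{top} to all degrees, which is done by dimension
shifting.

\begin{proof}[Proof of part (4) of Theorem \ref{main}]
Let $\theta\colon\Ext^d_G[\pi,D(\pi)]\to\C$ be the isomorphism which corresponds
under \eqref{top} to the identity of $D(\pi)$. For $j\geq0$ and $X\in\M(G)$, define
$$\Phi^j_X\colon\Ext^j_G[X,D(\pi)]\longrightarrow\Ext^{d-j}_G[\pi,X]^*,\qquad
\Phi^j_X(y)(x)=\theta(y\circ x).$$
We show by induction on $j$ that $\Phi^j_X$ is bijective for all $X$. By naturality,
$\Phi^0_X$ is the isomorphism \eqref{top}.

Let $j\geq1$, and choose an exact sequence $0\to X_1\to\Pi\to X\to0$ with $\Pi$
projective. The connecting maps in the two long exact sequences are, up to sign,
composition with its class in $\Ext^1_G[X,X_1]$. By associativity of the Yoneda
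product, the following diagram commutes up to sign:
$$
\begin{CD}
\Ext^{j-1}_G[\Pi,D(\pi)] @>>> \Ext^{j-1}_G[X_1,D(\pi)] @>>> \Ext^j_G[X,D(\pi)]\\
@V{\Phi^{j-1}_\Pi}VV @V{\Phi^{j-1}_{X_1}}VV @V{\Phi^j_X}VV\\
\Ext^{d-j+1}_G[\pi,\Pi]^* @>>> \Ext^{d-j+1}_G[\pi,X_1]^* @>>> \Ext^{d-j}_G[\pi,X]^*.
\end{CD}
$$
The rows are exact. In each row the second map is onto, because
$\Ext^j_G[\Pi,D(\pi)]=0$ and, by Proposition \ref{vanish}(a),
$\Ext^{d-j}_G[\pi,\Pi]=0$. The first two vertical maps are bijective by induction,
and hence so is the third.

For finitely generated $\pi'$, the two spaces are finite dimensional by Proposition
\ref{vanish}(c), so the pairing is perfect. For $\pi'=\varinjlim\pi'_\nu$, we noted
in Section \ref{statement} that $\Ext^i_G[\pi,\pi']=\varinjlim\Ext^i_G[\pi,\pi'_\nu]$.
Taking duals and using the naturality of $\Phi^j$, with $j=d-i$, we obtain
$$\Ext^j_G[\pi',D(\pi)]=\varprojlim\Ext^i_G[\pi,\pi'_\nu]^*
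=\varprojlim\Ext^j_G[\pi'_\nu,D(\pi)],$$
compatibly with the pairings. This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
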